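# Optimal Inapproximability of Competitive Equilibria with Chores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudhury, Garg, McGlaughlin and Mehta proved that competitive allocation of a mixed manna under separable piecewise-linear concave (SPLC) utilities is PPAD-complete. Their hardness result uses only chores and tolerates an inverse-polynomial clearing error ε. We prove hardness for every constant ε < 1, which is optimal because ε = 1 is trivial. We also use the fewest linear pieces possible: one in exchange markets and two under equal incomes. In linear exchange markets, hardness persists when both market clearing and bundle optimality are relaxed by exponentially large factors. Under equal incomes with m chores, we prove hardness for ε = 1 − m^{η−1} for every fixed η ∈ (0,1). On a class containing the hard instances, we give a polynomial-time algorithm for ε = 1 − 1/(4m).

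## 1. Introduction

### 1.1 Model

There are $n$ agents and $m$ divisible chores, and chore $j$ has supply $s_j>0$. Agent $i$ has cost $c_i(x_i)=\sum_j c_{ij}(x_{ij})$, where each $c_{ij}$ is convex and piecewise linear on $[0,\infty)$ with $c_{ij}(0)=0$. Thus $-c_i$ is an SPLC utility. The linear pieces are called *segments*, and the last one is unbounded. **All slopes in this paper are finite and strictly positive.** Costs are *linear* if every $c_{ij}$ has one segment. All data are rational.

At prices $p\ge0$, $p\ne0$, agent $i$ must earn an amount $e_i$.

- In an *exchange market*, she owns $W_{ij}$ units of chore $j$, where $\sum_iW_{ij}=s_j$, and $e_i=\sum_jW_{ij}p_j$.
- In a *Fisher market*, $e_i=B_i>0$ is a fixed budget. A *CEEI market* (equal incomes) has $B_i=1$ for all $i$.

Let $\mathrm{OPT}_i(p)=\min\{c_i(y):y\ge0,\ p\cdot y\ge e_i\}$, and call the minimizers *optimal bundles*. Write $D_j=\sum_i x_{ij}$ for the demand for chore $j$.

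A pair $(p,x)$ is an **$(a,b)$-equilibrium** if every $x_i$ is optimal and $as_j\le D_j\le bs_j$ for all $j$. An **ε-equilibrium** is a $(1-\varepsilon,1+\varepsilon)$-equilibrium, as in [1, §7].

In [1], CEEI means an exchange market with equal endowments. An ε-equilibrium in that sense becomes one in our sense after rescaling the prices, so our hardness results cover both conventions.

The case ε = 1 is trivial: give a suitable positive price to one chore and price zero to all others.

### 1.2 Best previous results

Chaudhury, Garg, McGlaughlin and Mehta [1] gave a complementary pivot algorithm for SPLC mixed manna, which places exact equilibrium in PPAD. For chores, they proved PPAD-hardness for ε = 1/poly(n) with bounded slopes. Their instances use two segments in exchange markets and three in CEEI markets.

The same authors [2] later proved PPAD-hardness for linear exchange markets. That result also has inverse-polynomial error, and its model allows infinite costs.

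Linear CEEI markets have an FPTAS [2, 3]. Exact equilibrium in linear Fisher markets was recently proved CLS-complete by Liu, Ma, Tao, Yang and Zheng [4] and by Kroer, Mehta and Nan [5]. We know of no previous constant-error hardness result for a class of chore markets in which equilibria are guaranteed to exist.

For comparison, linear exchange markets with *goods* are solvable in strongly polynomial time [9]. For SPLC goods, Deligkas, Fearnley, Hollender and Melissourgos proved hardness for ε < 1/11 [7]. Assuming the PCP-for-PPAD conjecture, they also proved it for ε < 1/9 with nearly optimal bundles [8].

### 1.3 New results

Call $(p,x)$ a **$K$-weak equilibrium** if
$$D_j\ge s_j/K\ \text{ for all }j,\qquad c_i(x_i)\le K\cdot \mathrm{OPT}_i(p)\ \text{ for all }i .$$
There is no upper bound on demand, and the bundles need not meet the earning requirements.

**Theorem 1.** Finding a $K$-weak equilibrium of a linear exchange market is PPAD-hard for every fixed integer $K\ge1$, and even for $K=2^{n^c}$ with any fixed integer $c\ge1$. This holds when $n=m$, agent $i$ owns the single unit of chore $i$, and all slopes are within a factor $(2nK^2)^{11}$ of each other.

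In particular, ε-equilibrium is hard for $\varepsilon=1-2^{-n^c}$. The approximate equilibria of [2] are 2-weak equilibria, so that problem too is hard for every error in $(0,1)$, now with finite costs.

The slope ratio in Theorem 1 must grow polynomially with $K$. Indeed, if all slopes are within a factor $K$, then equal prices and no trade form a $K$-weak equilibrium.

For constant ε, constant slopes suffice.

**Theorem 2.** For every fixed ε < 1, finding an ε-equilibrium of a linear exchange market is PPAD-hard. This holds with unit supplies and slopes from a finite set depending only on ε.

**Theorem 3.** Consider CEEI markets in which every $c_{ij}$ has at most two segments and every slope is a power of 2.

1. For every fixed ε < 1, finding an ε-equilibrium is PPAD-hard. This holds with equal supplies and slopes from a finite set depending only on ε.
2. For every fixed $\eta\in(0,1)$, finding an ε-equilibrium with $\varepsilon=1-(n+m)^{\eta-1}$ is PPAD-hard.

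Two segments are necessary unless PPAD = FP, because of the FPTAS for linear CEEI. The exponent in part 2 is also optimal for this class with fixed budgets, by the next theorem.

**Theorem 4.** Let $\gamma\in(1,2]$ and $a>0$ be rational. Given a Fisher market whose slopes are integer powers of $\gamma$, with any number of segments, an $(a,4am)$-equilibrium can be computed in time polynomial in the input size and $1/(\gamma-1)$. Taking $a=1/(4m)$ gives an ε-equilibrium with $\varepsilon=1-1/(4m)$.

For arbitrary slopes, rounding them up to powers of $\gamma$ gives the same clearing guarantee, with each bundle's cost within a factor $\gamma$ of optimal.

An exact equilibrium solves each problem in Theorems 1–3, so all of these problems are PPAD-complete by [1]. Since chores are a special case, the lower bounds also apply to mixed manna.

## 2. Preliminaries

### 2.1 Optimal bundles and existence

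The *wage* of a segment of slope $d$ on chore $j$ is $p_j/d$. A bundle fills the segments of each chore in order. A segment is *used* if it carries a positive amount, and *open* if it is not full. Unbounded segments are always open.

A bundle is **greedy** at $p$ if every used segment has wage at least that of every open segment. The usual fractional-knapsack exchange argument gives:

> A bundle $x_i$ is optimal if and only if it is greedy and $p\cdot x_i=e_i$.

Exact equilibria exist [1]; we recall a short argument. A Fisher market reduces to an exchange market with proportional endowments, so consider an exchange market. For $p$ in the simplex, let $\mathcal D(p)$ be the set of aggregate optimal demands. It is nonempty, convex and uniformly bounded, and it has a closed graph by the characterization above.

Apply Kakutani's theorem to
$$(p,D)\mapsto\Big(\arg\min_{p'}\sum_jp'_jD_j/s_j\Big)\times\mathcal D(p).$$
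At a fixed point, every chore of positive price attains $\mu=\min_jD_j/s_j$. Since $p\cdot D=p\cdot s$, we have $\mu=1$. A chore of price zero would have $D_j=0$, so there is none.

### 2.2 The source problem

An instance of Pure-Circuit consists of nodes and gates. Each gate involves three distinct nodes, and each node is the output of exactly one gate. A solution assigns values in $\{0,1,\bot\}$ to the nodes subject to these rules.

- **NOR** has two inputs and one output. If both inputs are 0, the output is 1. If some input is 1, the output is 0.
- **PURIFY** has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

Finding a solution is PPAD-complete [6]. We use the following normal form.

A **fork network** has a set $V$ of $N\ge3$ nodes. Each $w\in V$ has a set $\mathrm{In}(w)\subseteq V\setminus\{w\}$ of one or two inputs, and each node is an input of at most two nodes. Some disjoint ordered pairs $(w,w')$ are designated as *forks*. The two nodes of a fork have the same single input. The second node $w'$ of a fork is *sensitive*, and all other nodes are *ordinary*.

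A solution is a map $\chi:V\to\{0,1,\bot\}$ such that:

- **(F1)** If all inputs of $w$ have value 0, then $\chi(w)=1$.
- **(F2)** If some input of $w$ has value 1, then $\chi(w)=0$.
- **(F3)** For each fork $(w,w')$, we have $\chi(w)=1$ or $\chi(w')=0$.

**Lemma 5.** Solving fork networks is PPAD-hard.

*Proof.* Start from a Pure-Circuit instance. If a node $u$ feeds several gates, attach to it a complete binary tree of the least even depth that has enough leaves. Each new node has its parent as its only input. Give each of those gates its own leaf in place of $u$. By (F1) and (F2), a value 0 or 1 at $u$ is copied to all leaves.

The output of a NOR gate keeps the gate's two inputs. For a PURIFY gate, add a node $u'$ whose input is the gate's input, and make the two outputs a fork with input $u'$.

Conditions (F1)–(F3) now imply all the original gate constraints. ∎

## 3. Arbitrary approximation factors: proof of Theorem 1

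**Construction.** Given a fork network and an integer $K\ge1$, index both the agents and the chores by
$$V\cup\{v_t:v\in V,\ 1\le t\le9\}.$$
Thus $n=10N$. Agent $i$ owns the single unit of chore $i$.

Put $L=2nK^2$. Agent $i$ has slope $d_{ij}=L^{\delta(i,j)}$ on chore $j$, where

- $\delta(i,i)=0$ for every $i$;
- $\delta(v,v_t)=-t$ for $v\in V$ and $1\le t\le 9$;
- for $u\in\mathrm{In}(w)$, $\delta(u,w)=-5$ if $w$ is ordinary and $\delta(u,w)=-10$ if $w$ is sensitive;
- $\delta(i,j)=1$ in all other cases.

The construction takes time polynomial in $N$ and $\log K$, and the slope ratio is at most $L^{11}$.

**Covering.** Let $(p,x)$ be a $K$-weak equilibrium. Scale the prices so that $\max_jp_j=1$, and put $\pi(j)=\log_Lp_j\in[-\infty,0]$. Say that agent $i$ *covers* chore $j$ if $x_{ij}\ge1/(nK)$. Every chore is covered by some agent.

Suppose $i$ covers $j$. She could earn her requirement $p_i$ on any single chore $\ell$ of positive price. Hence
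$$\frac{d_{ij}}{nK}\le c_i(x_i)\le K\cdot\mathrm{OPT}_i(p)\le K\,\frac{p_i\,d_{i\ell}}{p_\ell}.$$
It follows that $p_i>0$. Since $L>nK^2$, it also follows that
$$\pi(\ell)<\pi(i)+\delta(i,\ell)-\delta(i,j)+1\qquad\text{for every chore }\ell. \tag{1}$$
(For $p_\ell=0$ the inequality is trivial.)

Taking $\ell=i$ in (1) gives $\delta(i,j)<1$. Therefore:

**(A)** Chore $w\in V$ can be covered only by agent $w$ or by an input of $w$. Chore $v_t$ can be covered only by agent $v_t$ or agent $v$.

Taking $\ell$ with $\pi(\ell)=0$ and using $\delta(i,\ell)\le1$ gives:

**(B)** If $i$ covers $j$, then $\pi(i)>\delta(i,j)-2$. In particular, an agent $i$ who covers her own chore has $\pi(i)>-2$.

**Claim.** If $u\in V$ and $\pi(u)\le-4$, then agent $u$ covers no chore.

*Proof.* We show for $t=1,\dots,10$ that $u$ covers no chore $j$ with $\delta(u,j)\ge-t$. The case $t=1$ follows from (B).

Assume the statement for some $t\le9$. Then $u$ does not cover $u_t$. By (A), agent $u_t$ covers it, so $\pi(u_t)>-2$ by (B). If $u$ covered a chore $j$ with $\delta(u,j)\ge-t-1$, then (1) with $\ell=u_t$ would give
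$$-2<\pi(u_t)<-4-t+(t+1)+1=-2,$$
a contradiction. The case $t=10$ includes every chore. ∎

**Decoding.** For $v\in V$, set $\chi(v)=1$ if $v$ covers her own chore, $\chi(v)=0$ if $\pi(v)\le-4$, and $\chi(v)=\bot$ otherwise. By (B), this is well defined.

- **(F1)** Suppose all inputs of $w$ have value 0. By the Claim, none of them covers chore $w$. By (A), agent $w$ covers it.
- **(F2)** Suppose an input $u$ of $w$ covers her own chore. Then (1) with $i=j=u$ and $\ell=w$ gives $\pi(w)<0-5-0+1=-4$.
- **(F3)** Let $(w,w')$ be a fork with input $u$, and suppose $\chi(w)\ne1$. By (A), $u$ covers $w$. Then (1) with $i=u$, $j=w$ and $\ell=w'$ gives $\pi(w')<0-10+5+1=-4$.

Thus $\chi$ solves the network, and Theorem 1 follows from Lemma 5. ∎

## 4. Ladders and the proof of Theorem 2

The next gadget turns a change in one agent's earning requirement into a much larger change in the total value of a group of chores. This gain will outweigh the clearing error.

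Fix $0<a\le1\le b$ and an integer $k\ge2$. A **ladder market** is an exchange or Fisher market with the following structure.

- Some agents are *workers*. Worker $u$ has a *ladder* of $k$ chores $u_1,\dots,u_k$, each of the same supply $s_u$. Different ladders are disjoint. Her cost on $u_t$ is linear with slope $2^{-t}$.
- For every other agent–chore pair, the unbounded segment has slope 1. It may be preceded by one *cheap* segment of slope $4^{-k-1}$.
- **(L)** For each chore $j$, the cheap segments on $j$, over all agents, have total length at most $as_j/2$.

Given an $(a,b)$-equilibrium, put $P=\max_jp_j$ and $q=p/P$. We measure wages and earnings in units of $P$. Let $\ell_{uj}$ be the length of worker $u$'s cheap segment on $j$, or zero if she has none. Define her *load* and her *signal* by
$$f_u=\frac{e_u}{P}-\sum_j\ell_{uj}q_j,\qquad X_u=\frac1k\sum_{t=1}^kq_{u_t}\in[0,1].$$
Call $u$ **high** if $X_u=1$ and **low** if $X_u<1/k$.

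**Lemma 6.** In every $(a,b)$-equilibrium of a ladder market:

1. every chore outside the ladders has $q_j=1$;
2. if $f_u<as_u/4$, then $u$ is high;
3. if $f_u\ge2bs_u$, then $u$ is low.

*Proof.* Every agent has an unbounded segment of wage at least 1, namely on a chore of maximum price. So segments of slope 1 are used only on chores with $q_j=1$. By (L), a chore with $q_j<1$ must therefore belong to a ladder, and that ladder's worker must do at least $as_j/2$ of it. This proves part 1.

The highest wage among the unbounded segments of worker $u$ is
$$r_u=\max\{1,\ \max_t2^tq_{u_t}\}\in[1,2^k].$$
She uses an unbounded segment only if its wage equals $r_u$. If $q_{u_t}<1$, she does some of $u_t$, so $2^tq_{u_t}=r_u$. Consequently
$$q_{u_t}=\min\{1,\ r_u2^{-t}\}\qquad(1\le t\le k). \tag{2}$$

In particular, $q_j\ge2^{-k}$ for every chore. Every cheap segment thus has wage at least $2^{k+2}>r_u$. So worker $u$ fills all her cheap segments before using an unbounded one, and she earns exactly $\max\{f_u,0\}$ on unbounded segments.

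For part 2, suppose $u$ is not high. Then $r_u<2^k$ by (2). Choose $t\in\{1,\dots,k\}$ with $2^{t-1}\le r_u<2^t$. By (2), $1/2\le q_{u_t}<1$. The worker does at least $as_u/2$ of this chore, so $f_u\ge as_u/4$.

For part 3, suppose $r_u>1$. Then the only unbounded segments she uses are on chores $u_t$ with $q_{u_t}=r_u2^{-t}\le1$. These prices are distinct terms of a geometric progression of ratio $1/2$, so they sum to less than 2. She does at most $bs_u$ of each such chore, so $f_u<2bs_u$. Hence $f_u\ge2bs_u$ forces $r_u=1$, and (2) gives $X_u=(1-2^{-k})/k<1/k$. ∎

**Proof of Theorem 2.** Choose rational constants $0<a\le1-\varepsilon$ and $b=2$. Every ε-equilibrium is then an $(a,b)$-equilibrium. Put $R=\lceil8b/a\rceil$ and $k=R^2$.

Create one worker for each node of a fork network, with unit supplies and no cheap segments. For each $u\in\mathrm{In}(w)$, worker $w$ owns a share of every chore in $u$'s ladder. The share is $2b/k$ if $w$ is ordinary and $2bR/k$ if $w$ is sensitive.

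Each node is an input of at most two nodes, so the workers own at most $4b/R<1$ of any chore. One extra agent, with all slopes equal to 1, owns the remainder. This is a linear ladder market with slopes in $\{1,2^{-1},\dots,2^{-k}\}$.

The loads are
$$f_w=2b\sum_{u\in\mathrm{In}(w)}X_u\quad(w\text{ ordinary}),\qquad f_w=2bR\,X_u\quad(w\text{ sensitive with input }u).$$
Decode high as 1, low as 0, and everything else as $\bot$. Lemma 6 gives the three conditions.

- **(F1)** If all inputs of $w$ are low, then $f_w<2bR/k=2b/R\le a/4$. So $w$ is high.
- **(F2)** If some input of $w$ is high, then $f_w\ge2b$. So $w$ is low.
- **(F3)** Let $(w,w')$ be a fork with input $u$. If $X_u<1/R$, then $f_w<a/4$ and $w$ is high. Otherwise $f_{w'}\ge2b$ and $w'$ is low. ∎

## 5. Equal incomes: proof of Theorem 3

With fixed budgets and a fixed maximum price, raising another price can only lower a worker's load, which pushes her own ladder up. The gadgets are therefore monotone, and we need a source of negation.

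As in the exchange-to-Fisher reduction of [1], we let a gate depend on everything *except* its inputs. That reduction relies on an exact identity between budgets and total prices, and it magnifies the clearing error. Instead, we build a regulator that enforces the identity we need with high precision, even when the market clears only very coarsely.

Fix a fork network and rationals $0<a\le1\le b$. Put
$$\rho=b/a,\qquad k=\lceil48\rho\rceil,\qquad h=\lceil\log_2N\rceil,\qquad H=\lceil\log_2(3kN^2)\rceil .$$
We first build a Fisher ladder market with integer budgets.

### 5.1 Construction

For each $v\in V$ there is a chain of workers $(v,0),\dots,(v,h)$. One further chain $(z,0),\dots,(z,H)$ is the regulator. Each chore in the ladder of a worker at level $t$ has supply $2^t/(2b)$.

There is one chore outside the ladders, the *anchor*, with supply $kN^2/b$.

A worker *reads worker $u$ with weight $g$* if she has a cheap segment of length $g/k$ on every chore of $u$'s ladder. This subtracts $gX_u$ from her load. She *reads the anchor with weight $g$* if she has a cheap segment of length $g$ on it. By Lemma 6(1), this subtracts $g$ from her load.

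Let $\theta_w=4$ for ordinary $w$ and $\theta_w=2$ for sensitive $w$. The budgets and cheap segments are as follows.

| Worker | Budget | Reads |
|---|---|---|
| $(v,t)$ with $t\ge1$, $v\in V\cup\{z\}$ | $2\cdot2^t$ | $(v,t-1)$ with weight $6\cdot2^t$ |
| $(z,0)$ | $5N$ | the anchor with weight $5N$; each $(v,h)$, $v\in V$, with weight 5 |
| $(w,0)$, $w\in V$ | $5N$ | the anchor with weight $5N+\theta_w$; each $(v,h)$, $v\in V\setminus\mathrm{In}(w)$, with weight 5 |

Since $h\ge1$, no worker reads herself. Every cost function has at most two segments.

We check (L). A worker at level $t$ is read with total weight at most $12\cdot2^t$. For the workers $(v,h)$ with $v\in V$, this uses $5(N+1)\le12\cdot2^h$. So each chore in a level-$t$ ladder carries cheap segments of total length at most
$$\frac{12\cdot2^t}{k}\le\frac a2\cdot\frac{2^t}{2b}.$$
The anchor carries total length at most $(N+1)(5N+4)\le18N^2\le\frac a2\cdot\frac{kN^2}{b}$. Thus (L) holds.

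Let $B$ be the total budget. Worker $(z,H)$ alone has budget $2\cdot2^H$. Also $2^h<2N$ and $2^H\ge144N^2$. Summing the table gives
$$2\cdot2^H<B<4\cdot2^H+8N^2+10N^2<5\cdot2^H. \tag{3}$$

### 5.2 The regulator

Fix an $(a,b)$-equilibrium. Put $\lambda=1/P$, and write $Y_v=X_{(v,h)}$ for $v\in V$. By Lemma 6, a worker at level $t$ is high if her load is at most 0, and low if her load is at least $2^t$.

For $t\ge1$, worker $(v,t)$ has load $2^t\,(2\lambda-6X_{(v,t-1)})$. Since $k\ge6$, induction along a chain gives:

- **(C1)** If $\lambda\le3$ and $(v,0)$ is high, then the whole chain of $v$ is high.
- **(C2)** If $\lambda\ge1$ and $(v,0)$ is low, then the whole chain of $v$ is low.

The loads at level 0 are
$$\varphi:=f_{(z,0)}=5N(\lambda-1)-5\sum_{v\in V}Y_v, \tag{4}$$
$$f_{(w,0)}=\varphi-\theta_w+5\sum_{u\in\mathrm{In}(w)}Y_u\qquad(w\in V). \tag{5}$$

**Lemma 7.** We have $0<\varphi<1$ and $1<\lambda<3$.

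*Proof.* Let $Q=\sum_jq_js_j$. Every agent earns exactly her budget, so $\lambda B=\sum_jq_jD_j$. Hence
$$aQ\le\lambda B\le bQ .$$

Suppose $\varphi\le0$. Then $(z,0)$ is high, and (4) gives $\lambda\le2$. By (C1), $(z,H)$ is high, so $Q\ge k2^H/(2b)$. Therefore
$$2B\ge\lambda B\ge aQ\ge24\cdot2^H,$$
contradicting (3).

Suppose $\varphi\ge1$. Then $(z,0)$ is low, and (4) gives $\lambda\ge1$. By (C2), the whole regulator is low. The contributions to $bQ$ are then at most

- $\sum_{t=0}^H2^t/2<2^H$ from the regulator;
- $Nk\sum_{t=0}^h2^t/2<2kN^2$ from the other chains;
- $kN^2$ from the anchor.

Thus $B\le\lambda B\le bQ<2^H+3kN^2\le2\cdot2^H$, again contradicting (3).

So $0<\varphi<1$. Now (4) gives $1<\lambda<2+1/(5N)<3$. ∎

### 5.3 Decoding

Set $\chi(v)=1$ if $(v,h)$ is high, $\chi(v)=0$ if it is low, and $\chi(v)=\bot$ otherwise. By Lemma 7, both (C1) and (C2) apply. Hence
$$f_{(w,0)}\le0\ \Rightarrow\ \chi(w)=1,\qquad f_{(w,0)}\ge1\ \Rightarrow\ \chi(w)=0 .$$
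We now use (5) and $0<\varphi<1$.

- **(F1)** If all inputs of $w$ have value 0, then $f_{(w,0)}<1-2+10/k<0$.
- **(F2)** If some input of $w$ has value 1, then $f_{(w,0)}>-4+5=1$.
- **(F3)** Let $(w,w')$ be a fork with input $u$. If $5Y_u\le3$, then $f_{(w,0)}<1-4+3=0$. Otherwise $f_{(w',0)}>-2+3=1$.

Thus every $(a,b)$-equilibrium yields a solution of the network.

### 5.4 Equal budgets and choice of parameters

Replace each worker of budget $\beta$ and cost $c$ by $\beta$ agents of budget 1 and cost $y\mapsto c(\beta y)/\beta$. This divides the segment lengths by $\beta$ and leaves the slopes unchanged.

If all copies receive optimal bundles, then by convexity their average is optimal for a copy. Their sum is therefore optimal for the original worker. So an $(a,b)$-equilibrium of this CEEI market gives one of the Fisher market.

The CEEI market has
$$n=B=O(\rho N^2),\qquad m=1+k\big(N(h+1)+H+1\big)=O(\rho N^2+\rho\log\rho).$$
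Its slopes are powers of 2 with $O(k)$ bits.

*Part 2.* Take $b=2$ and $a=N^{-C}$ with $C=\lceil2/\eta\rceil$. The reduction is polynomial, and $n+m=O(N^{C+2})$. Since $(C+2)(1-\eta)<C$, we have $a\le(n+m)^{\eta-1}$ for all sufficiently large $N$. Every ε-equilibrium with $\varepsilon=1-(n+m)^{\eta-1}$ is then an $(a,b)$-equilibrium. Networks of bounded size can be solved directly.

*Part 1.* Take $b=2$ and a rational constant $0<a\le1-\varepsilon$. Then $k$, and hence the set of slopes, depends only on ε.

To equalize supplies, split every chore of the ladder market into copies of supply $1/(2b)$, dividing each cheap segment equally among the copies. There are polynomially many copies, and each satisfies (L). The proofs of Lemma 6(1) and of (2) apply to each copy, with the maximum defining $r_u$ taken over all copies. So all copies of a chore have the same price.

Merging the copies therefore preserves greediness, earnings and the demand bounds. It gives an $(a,b)$-equilibrium of the unsplit market. Finally, equalize the budgets as above. This proves Theorem 3. ∎

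## 6. A matching algorithm: proof of Theorem 4

The algorithm is an ascending auction in the style of Demange, Gale and Sotomayor [10]. Slopes that are powers of a common base were used for linear chores in [2].

Put $b=4am$ and $B=\sum_iB_i$. Let $\Delta$ be the ratio of the largest slope to the smallest, which is a power of $\gamma$. Write $\lfloor y\rfloor_\gamma$ for the largest integer power of $\gamma$ that is at most $y$.

Perform the following run for each chore $g$. Start with
$$p_g=\Big\lfloor\frac{B}{2am\,s_g}\Big\rfloor_\gamma,\qquad p_j=p_g/\Delta\quad(j\ne g),$$
and repeat these steps.

1. If $p_j>B/(2as_j)$ for some $j$, abandon the run.
2. Among allocations of optimal bundles with $D_j\le bs_j$ for all $j$, find one, $x$, that maximizes $\sum_j\min\{D_j,as_j\}$. At fixed prices this is a linear program.
3. Call $j$ *deficient* if $D_j<as_j$. If no chore is deficient, output $(p,x)$.
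4. Draw an arc $j\to j'$ if some agent has a used segment on $j$ and an open segment on $j'$ with equal wages. Let $S$ be the set of chores that have a directed path, possibly empty, to a deficient chore. Multiply the prices in $S$ by $\gamma$.

Any output is an $(a,b)$-equilibrium. In the analysis of a round, $p'$ denotes the prices after Step 4.

**Every $j\in S$ has $D_j\le as_j$.** Suppose not, and shift a small amount of earnings along a simple path from $j$ to a deficient chore. Each shift is between two segments of equal wage belonging to one agent, so it preserves her cost and her earnings. Demands at intermediate chores do not change. For a small enough shift, all constraints still hold and the objective in Step 2 increases, a contradiction.

**Step 2 is always feasible.** At the initial prices, every segment on $g$ has wage at least that of every segment on any other chore. So all agents may work only on $g$, which gives $D_g=B/p_g\le2\gamma am\,s_g\le bs_g$.

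Now consider a price increase. No arc enters $S$ from outside. Hence an agent's used segment outside $S$ has strictly higher wage than each of her open segments in $S$. All wages are powers of $\gamma$, so the gap is a factor of at least $\gamma$. It follows that **each $x_i$ remains greedy at $p'$**.

At $p'$, the bundle $x_i$ earns at least $B_i$. Remove work from its lowest-wage used segments until it earns exactly $B_i$. The result is optimal and no demand has increased, so the next linear program is feasible.

**Some run is never abandoned.** Let $(p^*,x^*)$ be an exact equilibrium for the supplies $2as_j$. Then $2a\sum_jp^*_js_j=B$. Choose $g$ maximizing $p_g^*s_g$, so that $p_g^*\ge B/(2am\,s_g)$. Every chore is done by some agent, who also has an open segment on $g$. Hence $p^*_j\ge p^*_g/\Delta$ for all $j$.

Put $\bar p_j=\lfloor p_j^*\rfloor_\gamma$. The run for $g$ starts with $p\le\bar p$. Passing from $p^*$ to $\bar p$ rounds every wage down to a power of $\gamma$, which preserves weak inequalities between wages. So each $x_i^*$ is greedy at $\bar p$. Also $\bar p\cdot x_i^*\le B_i$.

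We show that $p\le\bar p$ implies $p'\le\bar p$. Otherwise the set $T=\{j\in S:p_j=\bar p_j\}$ is nonempty. We have $p'_j=\gamma\bar p_j$ on $T$ and $p'_j\le\bar p_j$ off $T$.

Fix an agent $i$. Suppose that $x_{ij}<x^*_{ij}$ for some $j\in T$ and $x_{ij'}>x^*_{ij'}$ for some $j'\notin T$. Then some segment on $j$, of slope $d$, is open in $x_i$ and used in $x_i^*$. Likewise, some segment on $j'$, of slope $d'$, is used in $x_i$ and open in $x_i^*$. Greediness of $x_i$ at $p'$ and of $x^*_i$ at $\bar p$ gives
$$\frac{p'_{j'}}{d'}\ge\frac{p'_j}{d}>\frac{\bar p_j}{d}\ge\frac{\bar p_{j'}}{d'}\ge\frac{p'_{j'}}{d'},$$
which is impossible.

So either $x_i\ge x_i^*$ on $T$, or $x_i\le x_i^*$ off $T$. In both cases
$$\sum_{j\in T}p_jx_{ij}\ge\sum_{j\in T}p_jx^*_{ij}.$$
This is immediate in the first case. In the second, it follows from $p\cdot x_i=B_i\ge\bar p\cdot x_i^*$, because $p\le\bar p$ with equality on $T$.

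Summing over the agents and using $T\subseteq S$ gives
$$a\sum_{j\in T}p_js_j\ \ge\ \sum_{j\in T}p_jD_j\ \ge\ 2a\sum_{j\in T}p_js_j,$$
a contradiction. Thus $p_j\le\bar p_j\le B/(2as_j)$ throughout this run, and it is never abandoned.

**Running time.** Every round that does not end a run multiplies some price by $\gamma$. The initial prices and the bounds in Step 1 differ by at most a factor exponential in a polynomial of the input size. So the number of rounds and the bit lengths of all prices are polynomial in the input size and $1/(\gamma-1)$. The run that is never abandoned ends with an output. ∎

## References

[1] B. R. Chaudhury, J. Garg, P. McGlaughlin, R. Mehta. Competitive allocation of a mixed manna. SODA 2021. arXiv:2008.02753.

[2] B. R. Chaudhury, J. Garg, P. McGlaughlin, R. Mehta. Competitive equilibrium with chores: combinatorial algorithm and hardness. EC 2022. arXiv:2205.11363.

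[3] S. Boodaghians, B. R. Chaudhury, R. Mehta. Polynomial time algorithms to find an approximate competitive equilibrium for chores. SODA 2022. arXiv:2107.06649.

[4] Q. Liu, S. Ma, Y. Tao, M. Yang, W. Zheng. Competitive equilibrium for linear chores is CLS-complete. arXiv:2611.06589, 2026.

[5] C. Kroer, R. Mehta, T. Nan. The complexity of computing a competitive equilibrium in Fisher markets with chores. arXiv:2611.11556, 2026.

[6] A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos. Pure-Circuit: tight inapproximability for PPAD. J. ACM, 2024. arXiv:2209.15149.

[7] A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos. Constant inapproximability for Fisher markets. EC 2024. arXiv:2605.10802.

[8] A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos. Fisher markets with approximately optimal bundles and the need for a PCP theorem for PPAD. arXiv:2604.27276, 2026.

[9] J. Garg, L. A. Végh. A strongly polynomial algorithm for linear exchange markets. STOC 2019.

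[10] G. Demange, D. Gale, M. Sotomayor. Multi-item auctions. J. Political Economy 94(4), 1986.
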